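# Exponential mixing for the NLS equation with a localized random force of two modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the defocusing nonlinear Schrödinger equation on the circle, with a damping and a bounded random force supported in arbitrary intervals. Chen, Xiang, Zhang and Zhao proved exponential mixing when sufficiently many Fourier modes are forced. We show that a finite set of modes is enough, for every damping, cutoff and amplitude, if and only if its differences have greatest common divisor one. In particular two modes suffice. The force may be smooth in time and finite-dimensional on each period. For a generic spatial profile, a single real random process suffices.

## 1. Introduction

A randomly forced equation is *exponentially mixing* if the law of its solution forgets the initial state at an exponential rate. We ask how little randomness is needed for this in the equation

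$$iu_t+u_{xx}+ia(x)u=|u|^{p-1}u+\eta(t,x),\qquad u(0)=u_0,\tag{1.1}$$

where $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$ and $p\ge3$ is odd.

Chen, Xiang, Zhang and Zhao [CXZZ] treated spatially localized forces that contain a large number of modes. In [CXZZ, §1.2.1] they proposed the problem of forces localized both in space and in Fourier modes. We solve this problem and determine which sets of modes are sufficient.

### 1.1. Setup and main theorem

We keep the setting of [CXZZ]. Let $e_k=(2\pi)^{-1/2}e^{ikx}$, and let $\{\alpha_j\}_{j\ge1}$ be any orthonormal basis of $L^2(0,T;\mathbb C)$.

**(S1)** (Localized structure) The functions $a,\chi\in C^\infty(\mathbb T;\mathbb R)$ are each positive somewhere, and $a\ge0$.

**(S2)** (Noise structure) For $t\in[0,T)$ we have $\eta(nT+t)=\eta_n(t)$, where the $\eta_n$ are i.i.d. and
$$\eta_n(t,x)=\chi(x)\sum_{j\ge1,\,k\in\mathbb Z}b_{j,k}(\theta^n_{j,k,1}+i\theta^n_{j,k,2})\alpha_j(t)e_k(x).$$
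Here $b_{j,k}\ge0$. The real variables $\theta^n_{j,k,l}$ are independent, with $C^1$ densities supported in $[-1,1]$ and positive at $0$.

Put $B(r)=\sum b_{j,k}^2\langle k\rangle^{2r}$ and $u_n=u(nT)$. Given $s\ge1$ and $\sigma>0$, we say that **(EM)** holds if the Markov process $u_n$ has a unique invariant measure $\mu$ in $H^s$, the support of $\mu$ is bounded in $H^{s+\sigma}$, and for some $C,\gamma>0$,

$$\|\mathscr D(u_n)-\mu\|_L^*\le C(1+\|u_0\|_{H^s})e^{-\gamma n}\qquad\text{for all }u_0\in H^s,\ n\in\mathbb N.\tag{1.2}$$

Here $\mathscr D(u_n)$ is the law of $u_n$, and $\|\cdot\|_L^*$ is the dual-Lipschitz distance in $H^s$.

**Main Theorem.** *Let $s\ge1$, $\sigma>0$, and let $\mathcal K\subset\mathbb Z$ be finite and non-empty. Set $d=\gcd\{k-k':k,k'\in\mathcal K\}$, so that $d=0$ for a singleton.*

1. *Suppose $d=1$. For any $T,B_0>0$, any $a,\chi$ as in (S1) and any basis $\{\alpha_j\}$, there is $N$ with the following property. Every noise satisfying (S2), $B(s+\sigma)\le B_0$ and*
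$$b_{j,k}\ne0\qquad\text{for }j\le N,\ k\in\mathcal K\tag{1.3}$$
*satisfies (EM).*

2. *Suppose $d\ne1$. There are data satisfying (S1), (S2) and $B(s+\sigma)<\infty$, with $b_{j,k}\ne0$ for all $j\ge1$ and $k\in\mathcal K$, for which (1.2) holds for no measure $\mu$.*

Part (1) with $\mathcal K=\{0,1\}$ contains the Main Theorem of [CXZZ], which assumes $b_{j,k}\neq0$ for all $j,|k|\le N$. As in that paper, $N$ depends neither on the individual $b_{j,k}$ nor on the densities. For $s>1$ the prefactor improves too: in [CXZZ] it is $1+\|u_0\|_{H^s}$ raised to a power that grows with the energy of $u_0$.

The obstruction in part (2) is a symmetry. A profile that breaks the symmetry allows the smallest possible rank.

**Theorem 1.1.** *Let $h\in C^\infty(\mathbb T;\mathbb C)$. Assume that $|h|$ attains its maximum at a single point $x_0$, that $|h|''(x_0)\ne0$, and that either*

- *(i) $|h|'''(x_0)\ne0$, or*
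- *(ii) $|h|$ is even about $x_0$ near $x_0$, and $h'(x_0)\ne0$.*

*Let $a$ be as in (S1), let the basis $\{\alpha_j\}$ be real, and let*
$$\eta_n(t,x)=h(x)\sum_{j\ge1}b_j\theta^n_j\alpha_j(t),\qquad \sum b_j^2\le B_0,$$
*with real variables $\theta_j^n$ as in (S2). There is $N$, independent of the $b_j$ and the densities, such that (EM) holds whenever $b_1\cdots b_N\ne0$.*

The profiles covered by (i) form an open dense subset of the smooth functions, real or complex, supported in a given interval. Case (ii) covers $\chi(x)e^{ix}$ for a standard even bump $\chi$.

**Remark 1.2.** Our $N$ is not explicit and may depend on $B_0$. We do not know whether $N=1$ suffices. Part (2) disproves the estimate (1.2) and makes no claim about uniqueness. White noise is not treated.

### 1.2. Prior works

*Parabolic equations.* Mixing with a number of forced modes independent of the parameters was proved by Hairer and Mattingly [HM1, HM2] for white noise. Kuksin, Nersesyan and Shirikyan [KNS] treated bounded noise that is rough in time, such as Haar noise. Shirikyan [Shi] introduced localized noise. Nersesyan [Ner] combined the two degeneracies for the Ginzburg–Landau equation with Haar noise.

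*Schrödinger equations.* Debussche and Odasso [DO] obtained polynomial mixing with white noise. Besides [CXZZ], the closest work is that of Chen, Xiang and Zhang [CXZ]. They prove exponential mixing for (1.1) with Haar noise on the modes $1$ and $e^{ix}$. Their noise is not localized in space and contains every Haar function in time. Theorem 5.1 below covers their noise and removes both restrictions.

Liu, Lu and Shi [LLS] prove polynomial mixing on $\mathbb T^3$ with constant damping and finite-rank white noise. The lattice condition corresponding to $d=1$ appears there as a criterion for saturation.

### 1.3. Difficulties and the strategy

In [KNS, Ner, CXZ], roughness in time is used to show that the derivative of the solution with respect to the noise has dense range almost surely. Under (1.3) that range may be finite-dimensional, however many periods are used. We prove instead that, over many periods, it is large enough to stabilize the linearized equation with overwhelming probability (Theorem 4.1).

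If stabilization fails, some slowly decaying solution of the adjoint equation is invisible to the noise. Given the force, this solution and the trajectory are determined by a fixed number of parameters per period. Invisibility, on the other hand, imposes arbitrarily many constraints per period on the force when $N$ is large. Comparing the two counts shows that such forces have very small volume. This counting argument is the main new ingredient.

Several tools come from elsewhere.

- The algebra of brackets goes back to Agrachev and Sarychev [AS].
- Combining it with unique continuation is the idea of [Ner]. For Stone–Weierstrass arguments in saturation see also [BDP].
- The high-frequency contraction is a variant of estimates in [CXZZ, CXZ], and we use it in the manner of Foiaş–Prodi determining modes.
- The passage from control to mixing follows [HM1, HM2], and the reduction to an attracting set follows [LWXZZ].

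### 1.4. Organization and notations

Section 2 contains the deterministic estimates and Section 3 the saturation properties. The control property is proved in Section 4. Section 5 proves mixing, and Section 6 proves part (2) of the Main Theorem.

All function spaces are regarded as real, and $\langle f,g\rangle=\operatorname{Re}\int_{\mathbb T}f\bar g$. In Sections 2–5, $\|\cdot\|$ denotes the norm of $H^1$ or of $\mathcal L(H^1)$. We write $CH^r=C([0,T];H^r)$ and $\mathcal Z=L^2(0,T;H^1)$. The space $L_b^2H^r$ has norm $\sup_{t\ge0}\|f\|_{L^2(t,t+1;H^r)}$. Finite sequences carry the maximum norm $|\cdot|_\infty$. Finally,
$$\mathcal N(u)=|u|^{p-1}u,\qquad D\mathcal N(u)v=\tfrac{p+1}2|u|^{p-1}v+\tfrac{p-1}2|u|^{p-3}u^2\bar v .$$

## 2. Global dynamics and high-frequency dissipation

After multiplying the unknown by $i$, we may write the equation as

$$u_t=iu_{xx}-au-i\mathcal N(u)+f.\tag{2.1}$$

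Fix $s\ge1$ and $\sigma,T,R>0$. Let $\mathcal B$ be the closed ball of radius $R$ in $L^2(0,T;H^{s+\sigma})$, and let $S(u_0,\zeta)=u(T)$ when $f=\zeta$.

### 2.1. Global dynamics

Let $S_a(t)$ be the group generated by $i\partial_x^2-a$, and let $X_\tau^{r,b}$ be the Bourgain space on $[0,\tau]$. Put
$$E(u)=\tfrac12\|u\|^2+\tfrac1{p+1}\|u\|_{L^{p+1}}^{p+1},\qquad \mathcal N_0(u)=\mathcal N(u)-\tfrac{p+1}{4\pi}\|u\|_{L^{p-1}}^{p-1}u .$$
We quote the following results. The numbers refer to [CXZZ].

**Proposition 2.1.** *Let $r\ge1$.*

1. *(Propositions 2.2 and A.6, Lemma 2.7.) Equation (2.1) is globally well posed in $H^r$. For $f$ in a bounded subset of $L_b^2H^1$ one has $E(u(t))\le Ce^{-\kappa t}E(u_0)+C'$, with $C'=0$ if $f=0$.*
2. *(Theorem 3.4.) For $f$ in a bounded subset of $L^2_bH^{s+\sigma}$, there is a bounded set $\mathscr B\subset H^{s+\sigma}$ with $\operatorname{dist}_{H^s}(u(t),\mathscr B)\le C(\|u_0\|_{H^s})e^{-\kappa t}$.*
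3. *(Lemma 2.9, Proposition A.3; see [RZ] for the linear estimates.) One has $\|S_a(t)\|_{\mathcal L(H^r)}\le Ce^{-\kappa t}$. For $r<r'\le r+\frac14$,*
$$\|\mathcal N_0(U)\|_{X_\tau^{r',-1/4}}\le C\|U\|^p_{X_\tau^{r,3/4}}.$$
*Solutions of $U_t=iU_{xx}-aU+F$ satisfy $\|U\|_{X_\tau^{r,3/4}}\le C(\|U(0)\|_{H^r}+\|F\|_{X_\tau^{r,-1/4}})$.*
4. *(Lemma C.2.) Let $\varphi,V_1,V_2\in CH^1$ and $i\varphi_t+\varphi_{xx}=V_1\varphi+V_2\bar\varphi$. If $\varphi$ vanishes on $[0,T]\times I$ for a non-empty open set $I$, then $\varphi=0$.*

The following bound gives the linear prefactor in (1.2).

**Lemma 2.2.** *For $r\ge1$ and $f$ in a bounded subset of $L_b^2H^r$,*
$$\|u(t)\|_{H^r}\le C+C(1+\|u_0\|_{H^r})^Ce^{-\kappa t}.$$

*Proof.* The case $r=1$ is Proposition 2.1(1). Assume the bound for $r$, and let $r<r'\le r+\frac14$. Choose $\tau$ with $\|S_a(\tau)\|_{\mathcal L(H^{r'})}\le\frac12$.

On $[t_0,t_0+\tau]$ put $M=1+\sup\|u\|_{H^r}$ and $U=e^{i\Theta}u$, where $\Theta'=\frac{p+1}{4\pi}\|u\|_{L^{p-1}}^{p-1}$. Then
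$$U_t=iU_{xx}-aU-i\mathcal N_0(U)+e^{i\Theta}f.$$
Since $H^r$ is an algebra, the linear estimate gives $\|U\|_{X^{r,3/4}}\le CM^p$. Applying Proposition 2.1(3) at level $r'$, we get
$$\|u(t_0+t)\|_{H^{r'}}\le\|S_a(t)u(t_0)\|_{H^{r'}}+CM^{p^2},\qquad0\le t\le\tau.$$
Iteration gives the bound for $r'$, with a smaller $\kappa$. ∎

We can now fix closed balls $Y\subset Y'$ in $H^{s+\sigma}$, centred at $0$, and $n_0\in\mathbb N$, such that for all forces $\zeta_0,\zeta_1,\ldots\in\mathcal B$:

- $Y$ contains the attracting set $\mathscr B$;
- if $u_0\in Y$, then $u_n\in Y'$ for all $n$, and $u_n\in Y$ for $n\ge n_0$.

The set $Y$ is convex, and compact in $H^s$. Let $\mathcal U$ be the closure in $CH^1$ of the solutions with $(u_0,\zeta)\in Y'\times\mathcal B$. It is compact by the Arzelà–Ascoli theorem.

### 2.2. High-frequency dissipation

The linearized equation is $v_t=\mathcal A(u)v:=iv_{xx}-av-iD\mathcal N(u)v$. Its adjoint for $\langle\cdot,\cdot\rangle$ is

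$$-\varphi_t=\mathcal A(u)^*\varphi=-i\varphi_{xx}-a\varphi+D\mathcal N(u)(i\varphi).\tag{2.2}$$

We write $J=D_uS(u_0,\zeta)$, so that $J^*$ is the map $\varphi(T)\mapsto\varphi(0)$. By duality $J$ extends to $H^{-1}$, with norm $\|J^*\|$.

The nonlinearity is polynomial and $H^1$ is an algebra. Hence $(u_0,\zeta,\varphi(T))\mapsto(u,\varphi)$ is real analytic from $H^1\times\mathcal Z\times H^1$ to $(CH^1)^2$, and each of its derivatives is bounded on bounded sets. The same holds with $H^s$ in place of $H^1$.

**Lemma 2.3.** *There are $m\in\mathbb N$, $q\in(0,1)$, $\Lambda\ge1$ and $\varepsilon_0>0$ with the following property. Let $P$ be the projection onto the modes $|k|\le m$, and $Q=I-P$. If $(u_0,\zeta)$ lies within distance $\varepsilon_0$ of $Y'\times\mathcal B$ in $H^1\times\mathcal Z$, then*
$$\|J\|,\ \|J^*\|\le\Lambda,\qquad\|JQ\|,\ \|J^*Q\|\le q^2 .$$

*Proof.* Since $J$ and $J^*$ are Lipschitz on bounded sets, it is enough to treat $u\in\mathcal U$. Both $v(t)$ and $\overline{\varphi(T-t)}$ solve equations of the form
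$$v_t=iv_{xx}+V_1v+V_2\bar v,\qquad\operatorname{Re}V_1=-a,$$
with $V_1,V_2$ in a compact subset of $CH^1$.

Let $V_0(t)$ be the spatial mean of $V_1$, and put $z=e^{\int_0^tV_0}e^{it\partial_x^2}v_0$. Then $\|z(T)\|=e^{-\bar aT}\|v_0\|$, where $\bar a>0$ is the mean of $a$. By Duhamel's formula and Gronwall's inequality,
$$\|v-z\|_{CH^1}\le C\sup_{t\le T}\Big\|\int_0^te^{-i\tau\partial_x^2}\Big(W_1e^{i\tau\partial_x^2}v_0+W_2\overline{e^{i\tau\partial_x^2}v_0}\Big)d\tau\Big\|.$$
Here $W_1,W_2$ range in a compact subset of $CH^1$, and $W_1$ has spatial mean zero.

We claim that for $v_0\in QH^1$ the right side is $o(1)\|v_0\|$ as $m\to\infty$, uniformly in $W$. It is sublinear in $W$ and at most $C\|W\|_{CH^1}\|v_0\|$. By compactness and density, it suffices to treat a single term $c(\tau)e^{ilx}$ with $c\in C^1$, where $l\ne0$ in the case of $W_1$.

Such a term sends the mode $k$ to the mode $k+l$ or $l-k$, with coefficient
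$$\int_0^tc\,e^{i\tau((k+l)^2-k^2)}d\tau\qquad\text{or}\qquad\int_0^tc\,e^{i\tau((l-k)^2+k^2)}d\tau .$$
Both are $O(1/|k|)$ for large $|k|$, which proves the claim. Any $q^2\in(e^{-\bar aT},1)$ will therefore do. ∎

## 3. Saturation by localized profiles

Let $\mathcal H$ be a finite-dimensional real subspace of $C^\infty(\mathbb T;\mathbb C)$. A *word of length $\nu\geq 0$* is a function
$$g=iD\mathcal N(h_\nu)\cdots iD\mathcal N(h_1)h_0,\qquad h_0,\dots,h_\nu\in\mathcal H.$$
If the profiles are localized, the words cannot span a dense subspace. The following property replaces density.

**Definition 3.1.** The space $\mathcal H$ is *weakly saturating* if the following holds for every $u\in CH^1$. Any solution $\varphi\in CH^1$ of (2.2) with $\langle\varphi(t),g\rangle=0$ for all $t\in[0,T]$ and all words $g$ vanishes identically.

**Proposition 3.2.** *The following spaces are weakly saturating:*

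1. *$\operatorname{span}_{\mathbb C}\{\chi e_k:k\in\mathcal K\}$, if $d=1$;*
2. *$\mathbb Rh$, if $h$ is as in Theorem 1.1.*

*Proof.* By Proposition 2.1(4), it suffices to show that $\varphi$ vanishes for all $t$ on a fixed open set.

(1) We have $D\mathcal N(h)+D\mathcal N(ih)=(p+1)|h|^{p-1}$, and $\mathcal H$ is a complex space. So the real span of the words contains $Fh_0$ for all $h_0\in\mathcal H$ and all $F$ in the complex algebra generated by the functions $|h|^{p-1}$, $h\in\mathcal H$.

Let $\Omega=\{\chi\ne0\}$. Suppose $x,y\in\Omega$ and $|h(x)|=|h(y)|$ for every $h\in\mathcal H$. Taking $h=\chi(e_k+ce_{k'})$ with arbitrary $c\in\mathbb C$ gives $e^{i(k-k')(x-y)}=1$ for all $k,k'\in\mathcal K$. Thus $x=y$. By the Stone–Weierstrass theorem the algebra is dense in $C_0(\Omega)$, and so $\varphi=0$ on $\Omega$.

(2) Assume $x_0=0$, and put $\varrho=|h|^{p-1}$ and $\psi=\varphi\bar h$. Up to non-zero real factors, the words include $\varrho^{2j}h$ and $i\varrho^{2j+1}h$ for all $j\ge0$. Hence $\operatorname{Re}\psi$ is orthogonal to the even powers of $\varrho$, and $\operatorname{Im}\psi$ to the odd powers. Polynomial approximation gives
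$$\int_{\{|h|>c\}}\psi(t,x)\,dx=0\qquad\text{for all }c>0.$$

By the Morse lemma there is a smooth involution $\iota$ near $0$ with $\iota(0)=0$, $\iota'(0)=-1$ and $|h|\circ\iota=|h|$. For small $x>0$ we have $\{|h|>|h(x)|\}=(\iota(x),x)$. Differentiating the integral in $x$ yields

$$\psi(t,x)=\iota'(x)\psi(t,\iota(x)),\qquad\text{hence}\qquad\psi(t,0)=0.\tag{3.1}$$

Near $0$, equation (2.2) reads
$$-i\psi_t=\psi_{xx}+b\psi_x+O(|\psi|),\qquad b=-2\bar h'/\bar h.$$
Here $O(|\psi|)$ denotes a continuous function bounded pointwise by $C|\psi|$. Note that $\operatorname{Re}b(0)=0$.

Write this equation at $\iota(x)$, multiply it by $\iota'(x)$, use (3.1), and subtract it from the equation at $x$. The time derivatives cancel. On some interval $(0,x_1)$ we obtain, for every $t$ and in the sense of distributions,
$$A\psi_{xx}+(A'+A_1)\psi_x=O(|\psi|),\qquad A=1-(\iota')^{-2},\quad A_1=\tfrac12A'+b-\frac{b\circ\iota}{\iota'}.$$

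Thus $z=A\psi_x+A_1\psi$ belongs to $C^1[0,x_1]$ and $|z_x|\le C|\psi|$. Moreover $z(0)=0$. Otherwise $|A|\le Cx$ and $\psi(0)=0$ would give $|\psi_x|\ge c/x$ near $0$, contrary to $\psi\in H^1$. Therefore

$$|A\psi_x+A_1\psi|\le C\int_0^x|\psi|.\tag{3.2}$$

In case (ii), $A\equiv0$ and $A_1(0)=2b(0)\ne0$. Gronwall's inequality gives $\psi=0$ for small $x>0$.

In case (i), Taylor's formula for $|h|\circ\iota=|h|$ gives $\iota''(0)\ne0$, so $A'(0)\ne0$. Hence $\operatorname{Re}(A_1/A)=\frac1{2x}+O(1)$ is positive for small $x>0$. By (3.2), $|\psi|_x\le C\sup_{[0,x]}|\psi|$ almost everywhere, and again $\psi=0$ for small $x>0$.

In both cases the interval does not depend on $t$. ∎

## 4. Control property over many periods

Let $\mathcal H$ be weakly saturating. Let $E_1\subset E_2\subset\cdots$ be finite-dimensional subspaces of $L^2(0,T;\mathcal H)$ with dense union. We denote by $\Pi_N$ the orthogonal projection of $L^2((0,T)\times\mathbb T)$ onto $E_N$. In this section $k$ numbers the periods.

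For $u_0\in Y$ and $\boldsymbol\zeta=(\zeta_0,\dots,\zeta_{n-1})\in\mathcal B^n$, put $J_k=D_uS(u_k,\zeta_k)$ and $J_{k,l}=J_{l-1}\cdots J_k$. Let $\mathcal R_n$ be the image of $E_N^n$ under $D_{\boldsymbol\zeta}u_n$. The quantity
$$\Delta_n(u_0,\boldsymbol\zeta)=\sup_{\|v\|_{H^{-1}}\le1}\operatorname{dist}_{H^{-1}}(J_{0,n}v,\mathcal R_n)$$
is the best contraction factor that controls in $E_N$ can achieve for the linearized equation.

**Theorem 4.1.** *There is $N$ such that the following holds for every $\varepsilon>0$ and all $n\ge n(\varepsilon)$. For every $u_0\in Y$ and every translate $\mathcal V$ of $E_N^n$ in $\mathcal Z^n$,*
$$\operatorname{Leb}\{\boldsymbol\zeta\in\mathcal V\cap\mathcal B^n:\ \Delta_n(u_0,\boldsymbol\zeta)>q^{n/2}\}\le\varepsilon^n .$$

### 4.1. Scheme of proof

Call $\boldsymbol\zeta$ *bad* if $\Delta_n>q^{n/2}$. We first attach to each bad sequence an adjoint solution orthogonal to $E_N$. We then group the bad sequences into classes by recording low modes with precision $\delta$. Each class lies in a sublevel set of a smooth map that has a non-degenerate derivative of bounded order. A combinatorial lemma bounds the volume of such a set.

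*Convention.* In this section no constant depends on $n$, $k$, $\delta$, or the particular trajectory.

### 4.2. Invisible adjoint solutions

An *orbit* is a family $(u_k,\psi_k)_{0\le k\le n}$, $(\zeta_k,\lambda_k)_{0\le k<n}$ with $u_0\in Y$, $\zeta_k\in\mathcal B$, $\|\psi_k\|\le1$, $0<\lambda_k\le1/q$, and
$$u_{k+1}=S(u_k,\zeta_k),\qquad\psi_k=\lambda_kJ_k^*\psi_{k+1}.$$
We write $u^k\in CH^1$ for the solution with data $(u_k,\zeta_k)$. We write $\varphi^k$ for the solution of (2.2) along $u^k$ with $\varphi^k(T)=\psi_{k+1}$.

**Lemma 4.2.** *There are a finite set $\mathcal W$ of words and constants $c_1,c_2>0$, all independent of $N$, with the following property. Every bad sequence extends to an orbit with $\Pi_N\varphi^k=0$ for all $k$. Moreover, there are $g\in\mathcal W$ and a set $I$ of at least $c_2n$ integers in $[0,(1-c_2)n]$ such that*

$$\sup_t|\langle\varphi^k(t),g\rangle|\ge c_1\qquad\text{for }k\in I.\tag{4.1}$$

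*Proof.* By duality there is $\phi_n\in H^1$, annihilating $\mathcal R_n$, such that the sequence $\phi_k=J_k^*\phi_{k+1}$ satisfies $\|\phi_0\|>q^{n/2}\|\phi_n\|$. Annihilating $\mathcal R_n$ means that, on each period, the adjoint solution is orthogonal to $E_N$.

We normalize as in the lemma of Pliss. Put
$$\omega_n=\|\phi_n\|,\quad\omega_k=\max(\|\phi_k\|,q\omega_{k+1}),\quad\psi_k=\phi_k/\omega_k,\quad\lambda_k=\omega_{k+1}/\omega_k .$$
This defines an orbit with $\Pi_N\varphi^k=0$.

Let $n'$ be the number of $k<n$ with $\|\psi_k\|=1$. For these $k$ we have $\omega_k\le\Lambda\omega_{k+1}$, and for the others $\omega_k=q\omega_{k+1}$. Thus $q^{n/2}<\omega_0/\omega_n\le\Lambda^{n'}q^{n-n'}$, which gives $n'\ge cn$.

If $\|\psi_k\|=1$, Lemma 2.3 gives $q\le q^2+\Lambda\|P\psi_{k+1}\|$. So $\psi_{k+1}$ belongs to
$$\Psi=\{\psi:\ \|\psi\|\le1,\ \|P\psi\|\ge(q-q^2)/\Lambda\}.$$
This set is weakly compact and does not contain $0$.

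For fixed $t$ and $g$, the number $\langle\varphi(t),g\rangle$ is a continuous function of $(u,\varphi(T))\in\mathcal U\times\Psi$, where $\Psi$ has the weak topology. By weak saturation, these functions have no common zero. Compactness gives a finite set $\mathcal W$ and $c_1>0$ such that $\max_{g\in\mathcal W}\sup_t|\langle\varphi(t),g\rangle|\ge c_1$ on $\mathcal U\times\Psi$.

Hence one word works for at least $2c_2n$ values of $k$, where $c_2=c/(2|\mathcal W|)$. Discard those with $k>(1-c_2)n$. ∎

### 4.3. Freezing the low frequencies

Fix a reference orbit, marked by bars. For $\boldsymbol\zeta\in\mathcal Z^n$, define $u_k(\boldsymbol\zeta)$ forwards and then $\psi_k(\boldsymbol\zeta)$ backwards by

$$\begin{aligned}u_0&=\bar u_0,&u_{k+1}&=P\bar u_{k+1}+QS(u_k,\zeta_k),\\ \psi_n&=\bar\psi_n,&\psi_k&=P\bar\psi_k+\bar\lambda_kQJ^*(u_k,\zeta_k)\psi_{k+1}.\end{aligned}\tag{4.2}$$

At $\boldsymbol\zeta=\bar{\boldsymbol\zeta}$ this reproduces the reference orbit. Define $u^k(\boldsymbol\zeta)$ and $\varphi^k(\boldsymbol\zeta)$ from these data as before, and put
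$$G_k(\boldsymbol\zeta)=\Pi_N\varphi^k(\boldsymbol\zeta).$$

**Lemma 4.3.** *There is $\varepsilon_1>0$ such that the following hold for $|\boldsymbol\zeta-\bar{\boldsymbol\zeta}|_\infty\le\varepsilon_1$.*

1. *For each $j\ge0$, the $j$-th derivatives of $u^k$ and $\varphi^k$, as maps from $(\mathcal Z^n,|\cdot|_\infty)$ to $CH^1\cap C^{1/4}([0,T];L^2)$, are bounded by a constant depending on $j$.*
2. *Let $(u_k',\psi_k',\zeta_k,\lambda_k')$ be an orbit with $u_0'=\bar u_0$. Suppose that, for $k\geq1$, the quantities $Pu'_k$, $P\psi'_k$, $\lambda'_k$ are within $\delta$ of their barred versions. If $\delta$ is small, then*
$$\|u_k'-u_k(\boldsymbol\zeta)\|\le C\delta,\qquad\|\psi_k'-\psi_k(\boldsymbol\zeta)\|\le C\delta+2q^{n-k}.$$

*Proof.* Since $u_k-\bar u_k\in QH^1$, Lemma 2.3 gives inductively
$$\|u_{k+1}-\bar u_{k+1}\|\le q^2\|u_k-\bar u_k\|+C\varepsilon_1.$$
So for small $\varepsilon_1$ that lemma applies at every step. Similarly $\|Q\psi_k\|\le q\|Q\psi_{k+1}\|+\Lambda/q$, so the $\psi_k$ are bounded.

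(1) Let $\partial$ be a derivative of order $j\ge1$ in unit directions. Then $\partial u_k,\partial\psi_k\in QH^1$. By (4.2) and induction on $j$,
$$\|\partial u_{k+1}\|\le q^2\|\partial u_k\|+C,\qquad\|\partial\psi_k\|\le q\|\partial\psi_{k+1}\|+C.$$
This gives the bounds in $CH^1$. The equations then bound the time derivatives in $L^2(0,T;H^{-1})$, and interpolation gives the Hölder bounds.

(2) The $P$-components of both differences are at most $\delta$. For the $Q$-components we have, inductively,
$$\|Q(u'_{k+1}-u_{k+1})\|\le q^2\|Q(u_k'-u_k)\|+\Lambda\delta,$$
and then
$$\|Q(\psi_k'-\psi_k)\|\le q\|Q(\psi'_{k+1}-\psi_{k+1})\|+C\delta .$$
The first recursion starts from $0$, and the second from a number at most $2$. ∎

### 4.4. A non-degenerate derivative

A linear map $L:\mathbb R^K\to\mathcal Z$ acts on $x=(x_k)\in(\mathbb R^K)^n$ componentwise. The point of the next lemma is that the order $r$ does not depend on $K$.

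**Lemma 4.4.** *Let $g$ be a word of length $\nu$, and let $r=(p-1)\nu$, $K\in\mathbb N^+$ and $\varkappa\in(0,1)$. There is $c>0$ such that, for all large $N$, there exist linear maps $L_1,\dots,L_r:\mathbb R^K\to E_N$ with the following property. If the reference orbit satisfies $\sup_t|\langle\bar\varphi^k(t),g\rangle|\ge c_1$ at a period $k$, then*

$$\big\|D^rG_k(\bar{\boldsymbol\zeta})(L_1x^1,\dots,L_rx^r)\big\|_{L^2}\ge c\prod_{j=1}^r|x^j|_\infty\tag{4.3}$$

*for all $x^1,\dots,x^r\in(\mathbb R^K)^n$ with $|x^j_k|_\infty\ge\varkappa|x^j|_\infty$.*

*Proof.* We may assume $|x^j|_\infty=1$. Let $X(u)$ be a polynomial in $u$ and its conjugate, with coefficients in $C^\infty(\mathbb T)$. Put
$$f_X(\boldsymbol\zeta;t)=\langle\varphi^k(t),X(u^k(t))\rangle .$$
By Lemma 4.3(1), each $\boldsymbol\zeta$-derivative of $f_X$ is bounded in $C^{1/4}[0,T]$.

Say that $X$ is *detected at order $j$* if there are linear maps $L_1,\dots,L_j:\mathbb R^K\to L^2(0,T;\mathcal H)$ and $c>0$ such that
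$$\sup_t|\partial^jf_X|\ge c,\qquad\text{where }\ \partial^jf_X:=D^jf_X(\bar{\boldsymbol\zeta})(L_1x^1,\dots,L_jx^j),$$
for all reference orbits, periods and vectors as in the statement. By assumption, the constant polynomial $g$ is detected at order $0$.

*Step 1: if $g'\in C^\infty$ and $X(u)=\mathcal A(u)g'$ is detected at order $j$, then so is $g'$.*

Indeed, $\frac d{dt}\partial^jf_{g'}=-\partial^jf_X$ by (2.2). By the Hölder bound, the right side has constant sign and modulus at least $c/2$ on an interval of fixed length.

*Step 2: if $h\in\mathcal H$ and $\partial_hX:=DX(\cdot)h$ is detected at order $j$, then $X$ is detected at order $j+1$.*

Take real functions $w_0,\dots,w_{n-1}\in C_c^\infty(0,T)$ and the direction $e=(w_l'h)_l\in\mathcal Z^n$. The functions $y^l=\partial_eu^l-w_lh$ and $\phi^l=\partial_e\varphi^l$ satisfy
$$y^l_t=\mathcal A(u^l)y^l+w_l\mathcal A(u^l)h,\qquad y^0(0)=0,\quad y^{l+1}(0)=Qy^l(T),$$
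and
$$-\phi^l_t=\mathcal A(u^l)^*\phi^l+D^2\mathcal N(u^l)(y^l+w_lh,\,i\varphi^l),\qquad\phi^{n-1}(T)=0,\quad\phi^{l-1}(T)=\bar\lambda_lQ\phi^l(0).$$

These equations contain $w_l$ but not $w_l'$. Gronwall's inequality on each period, together with the contraction used in Lemma 4.3, bounds all $y^l$ and $\phi^l$ in $CH^1$ by $C\max_l\|w_l\|_{L^1}$.

Differentiate the equations in $\boldsymbol\zeta$, keeping $w$ fixed. The new source terms are linear in $w$ and in lower derivatives of $y,\phi$, with coefficients bounded by Lemma 4.3(1). So the same bound holds for derivatives of every order.

We have
$$\partial_ef_X=w_kf_{\partial_hX}+\langle\phi^k,X(u^k)\rangle+\langle\varphi^k,DX(u^k)y^k\rangle.$$
It follows that

$$\sup_t\big|\partial^j\partial_ef_X-w_k\,\partial^jf_{\partial_hX}\big|\le C\max_l\|w_l\|_{L^1},\tag{4.4}$$

where $C$ depends on $L_1,\dots,L_j$ but not on $w$.

For $\tau>0$ choose $W_1,\dots,W_K\in C_c^\infty(0,T)$ with disjoint supports and $\|W_i\|_{L^1}\le\tau$, each equal to $1$ on some $\tau$-dense subset of $[0,T]$. Define $L_{j+1}z=\sum_iz_iW_i'h$ for $z\in\mathbb R^K$. For $e=L_{j+1}x^{j+1}$, estimate (4.4) and the Hölder bound give
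$$\sup_t|\partial^{j+1}f_X|\ge\varkappa(c-C\tau^{1/4})-CK\tau .$$
This is at least $\varkappa c/2$ for small $\tau$.

*Step 3: conclusion.* Since $u\mapsto D\mathcal N(u)g'$ is homogeneous of degree $p-1$,
$$\partial_h^{p-1}[\mathcal A(u)g']=-(p-1)!\;iD\mathcal N(h)g'.$$
Thus $p-1$ applications of Step 2, followed by Step 1, remove one factor from the word. After $\nu$ rounds, $h_0\in\mathcal H$ is detected at order $r$.

By the Hölder bound, the $L^2$-projection of $\partial^r\varphi^k$ onto $L^2(0,T;\mathcal H)$ has norm bounded below. The functions $\partial^r\varphi^k$ lie in a fixed compact subset of $L^2((0,T)\times\mathbb T)$, on which $\Pi_N$ converges uniformly to that projection. So (4.3) holds for large $N$.

Finally, replace $L_j$ by $\Pi_NL_j$. By Lemma 4.3(1), the resulting error tends to zero uniformly as $N\to\infty$. ∎

### 4.5. Completing the proof of Theorem 4.1

We need a lemma whose constants are independent of the dimension. It is proved in the Appendix.

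**Lemma 4.5.** *For each $r\ge1$ there are $\varkappa\in(0,1)$ and $C_r\ge1$ with the following property. Let $M\ge1$ and $0<\beta\le\frac12$. Every Borel set $A\subset([0,1]^M)^r$ of measure at least $\beta^M$ contains a box $\prod_{j=1}^r\{y^j,y^j+x^j\}$ such that, for some index $i$ and all $j$,*
$$|x^j|_\infty\ge\beta^{C_r},\qquad|x^j_i|\ge\varkappa|x^j|_\infty .$$

*Step 1: choice of $N$.* Let $\varkappa$ and $\alpha$ be the least values of $\varkappa$ and $1/(rC_r)$ over the positive orders $r$ arising from $\mathcal W$. If there are none, take both equal to $\frac12$. Put $\ell=2\dim PH^1+1$, and choose $K$ with
$$\alpha c_2K\ge\ell+1.$$
Choose $N$ so that Lemma 4.4 applies to every $g\in\mathcal W$.

By Lemma 4.3(1) there is $\varepsilon_2\in(0,\varepsilon_1]$ with the following property. When the base point $\bar{\boldsymbol\zeta}$ of the derivative in (4.3) is moved by at most $\varepsilon_2$, the vector on the left changes by at most $\frac c2\prod_j|x^j|_\infty$.

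*Step 2: classes.* Let $\delta>0$ be small, and let $n$ be so large that $q^{c_2n-1}\le\delta$. To each bad $\boldsymbol\zeta\in\mathcal V\cap\mathcal B^n$ attach the data of Lemma 4.2. Divide the bad sequences into classes so that, within a class:

- the word $g$ and the set $I$ are the same;
- the $\zeta_k$ vary by at most $\varepsilon_2$;
- the quantities $Pu_k$, $P\psi_k$, $\lambda_k$ with $k\ge1$ vary by at most $\delta$.

At most $C^n\delta^{-\ell n}$ classes are needed.

Take one orbit of a class as the reference orbit. Every orbit in the class has $\Pi_N\varphi^k=0$. By Lemma 4.3(2), the class is therefore contained in the closed set
$$Z=\{\boldsymbol\zeta\in\mathcal V:\ |\boldsymbol\zeta-\bar{\boldsymbol\zeta}|_\infty\le\varepsilon_2,\ \ \|G_k(\boldsymbol\zeta)\|_{L^2}\le C\delta\ \text{ for }k\in I\}.$$
Its order $r$ is positive, because for $r=0$ the bound (4.3) contradicts $G_k(\bar{\boldsymbol\zeta})=0$.

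*Step 3: volume of $Z$.* Put $M=K|I|$, and identify $\mathbb R^M$ with the elements of $(\mathbb R^K)^n$ supported in $I$. For $\boldsymbol\xi\in\mathcal V$ let
$$A_{\boldsymbol\xi}=\Big\{(y^1,\dots,y^r)\in([0,1]^M)^r:\ \boldsymbol\xi+\sum_jL_jy^j\in Z\Big\}.$$

Suppose $|A_{\boldsymbol\xi}|\ge\beta^M$ with $\beta\le\frac12$. Take the box from Lemma 4.5, and let $k\in I$ be the period containing the index $i$. The alternating sum of $G_k$ over the $2^r$ corresponding points of $Z$ has norm at most $2^rC\delta$.

The same sum is an average of $D^rG_k(\cdot)(L_1x^1,\dots,L_rx^r)$ over points in their convex hull. By (4.3) and the choice of $\varepsilon_2$, its norm is at least $\frac c2\beta^{rC_r}\ge\frac c2\beta^{1/\alpha}$.

The two bounds are incompatible if $\beta=C'\delta^\alpha$ with $C'$ large. So for small $\delta$,
$$|A_{\boldsymbol\xi}|\le(C'\delta^\alpha)^{c_2Kn}\le C^n\delta^{(\ell+1)n}.$$

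By Fubini's theorem, $\operatorname{Leb}(Z)=\int_{\mathcal V}|A_{\boldsymbol\xi}|\,d\boldsymbol\xi$. The integrand vanishes unless $|\boldsymbol\xi-\bar{\boldsymbol\zeta}|_\infty\le C$, and that set has measure at most $C^n$. Hence $\operatorname{Leb}(Z)\le C^n\delta^{(\ell+1)n}$.

Summing over the classes, the bad set has measure at most $(C\delta)^n$. Choose $\delta$ with $C\delta\le\varepsilon$. ∎

## 5. Exponential mixing

### 5.1. A general criterion

**Theorem 5.1.** *Let $\mathcal H$, $(E_N)$ and $\mathcal B$ be as above, and let $N$ be given by Theorem 4.1. Let $\eta_n$ be i.i.d. with values in $\mathcal B$. Assume that:*

- *$0$ belongs to the support of their law in $\mathcal Z$;*
- *$\eta_n=\xi_n+\eta_n'$ with independent summands, where $\xi_n\in E_N$ has a bounded density $\rho$ whose gradient is a finite measure.*

*Then (EM) holds.*

*Proof.* Let $\mathfrak P_n$ be the Markov semigroup. For $f:Y\to\mathbb R$, let $\operatorname{osc}f$ be its oscillation and $\operatorname{Lip}f$ its Lipschitz constant for the $H^{-1}$ norm.

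*Step 1: a smooth control.* Condition on the $\eta_k'$ and apply Theorem 4.1. Since $\Delta_n\le\Lambda^n$,
$$\mathbb E\Delta_n\le q^{n/2}+(\Lambda\|\rho\|_\infty\varepsilon)^n .$$
Fix $\varepsilon$ small and then $n\ge n_0$ so that the right side is less than $\frac12$.

Let $A:E_N^n\to H^{-1}$ be the derivative of $u_n$ in $\boldsymbol\xi=(\xi_k)_{k<n}$, and let $A^\dagger$ be its Hilbert adjoint. For $\beta>0$ put
$$V_\beta=A^\dagger(AA^\dagger+\beta)^{-1}J_{0,n},\qquad R_\beta=J_{0,n}-AV_\beta=\beta(AA^\dagger+\beta)^{-1}J_{0,n}.$$
As $A$ has finite rank, $\|R_\beta\|_{\mathcal L(H^{-1})}$ decreases to $\Delta_n$ when $\beta\downarrow0$. Its expectation is continuous in $u_0$ on the compact set $Y$. So we can fix $\beta$ with $\mathbb E\|R_\beta\|_{\mathcal L(H^{-1})}<\frac12$ for all $u_0\in Y$.

*Step 2: gradient estimate.* Let $f\in C^1(H^{-1})$ with $\|Df\|_\infty\le L$ and $\inf_Yf=0$. For $u_0\in Y$ and $v\in H^1$,
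$$D\mathfrak P_nf(u_0)v=\mathbb E\,Df(u_n)R_\beta v+\mathbb E\,D_{\boldsymbol\xi}[f(u_n)]V_\beta v .$$
The first term is at most $\frac L2\|v\|_{H^{-1}}$ in modulus.

In the second term, integrate by parts in $\boldsymbol\xi$ against $\rho^{\otimes n}$, which has compact support. On this support $u_n\in Y$, and $V_\beta v$ and its $\boldsymbol\xi$-derivative are bounded by $C\|v\|_{H^{-1}}$. So this term is at most $C_0\operatorname{osc}f\,\|v\|_{H^{-1}}$.

Every Lipschitz function on $Y$ is a uniform limit on $Y$ of $C^1$ functions on $H^{-1}$ with no larger Lipschitz constant. To see this, extend it, compose with a Fourier projection, and mollify. Since $Y$ is convex, we conclude that

$$\operatorname{Lip}\mathfrak P_nf\le\tfrac12\operatorname{Lip}f+C_0\operatorname{osc}f .\tag{5.1}$$

*Step 3: mixing on $Y$.* Unforced solutions tend to $0$ uniformly on $Y$, and $0$ is in the support of the noise. So there are $j\ge2$ and $\pi_0>0$ such that, with $n_1=jn$,
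$$\mathbb P\big(\|u_{n_1}\|_{H^{-1}}\le(16C_0)^{-1}\big)\ge\pi_0\qquad\text{for all }u_0\in Y.$$

Put $[f]=\max(\operatorname{osc}f,\operatorname{Lip}f/(4C_0))$. Iterating (5.1) gives
$$\operatorname{Lip}\mathfrak P_{n_1}f\le\tfrac14\operatorname{Lip}f+2C_0\operatorname{osc}f\le3C_0[f].$$
The lower bound on the probability gives
$$\operatorname{osc}\mathfrak P_{n_1}f\le(1-\pi_0)\operatorname{osc}f+\frac{\pi_0}{8C_0}\operatorname{Lip}f\le(1-\tfrac{\pi_0}2)[f].$$

Thus $\mathfrak P_{n_1}^*$ is a strict contraction on probability measures on $Y$, for a metric equivalent to the Kantorovich distance of $H^{-1}$. Let $\mu$ be its fixed point.

On $Y$ we have $\|u-u'\|_{H^s}\le C\|u-u'\|_{H^{-1}}^{\sigma/(s+\sigma+1)}$. Applying Jensen's inequality to an optimal coupling, we obtain

$$\|\mathscr D(u_{ln_1})-\mu\|_L^*\le Ce^{-\gamma l},\qquad u_0\in Y.\tag{5.2}$$

*Step 4: arbitrary initial data.* First let $u_0$ lie in a fixed ball of $H^s$. Write a time $n$ as $k+ln_1$, with $l=\lfloor\epsilon n\rfloor$ and $\epsilon>0$ small.

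By Proposition 2.1(2), $u_k$ is within $Ce^{-\kappa k}$ of $Y$ in $H^s$. Over the next $ln_1$ periods, the distance between two solutions with the same force grows by a factor of at most $C^l$. By (5.2) and the Markov property,
$$\|\mathscr D(u_n)-\mu\|_L^*\le C^{l+1}e^{-\kappa k}+Ce^{-\gamma l}.$$
For small $\epsilon$ this is exponentially small in $n$.

By Lemma 2.2, every solution enters a fixed ball of $H^s$ within $C\log(2+\|u_0\|_{H^s})$ periods. This gives the bound $C(2+\|u_0\|_{H^s})^{C\gamma}e^{-\gamma n}$ for all sufficiently small $\gamma$, and hence (1.2). Invariance and uniqueness of $\mu$ follow from (1.2) and the Feller property. ∎

### 5.2. Proof of Main Theorem (1) and Theorem 1.1

For the Main Theorem take
$$\mathcal H=\operatorname{span}_{\mathbb C}\{\chi e_k:k\in\mathcal K\},\qquad E_N=\operatorname{span}_{\mathbb C}\{\alpha_j\chi e_k:j\le N,\ k\in\mathcal K\}.$$
The space $\mathcal H$ is weakly saturating by Proposition 3.2. The bound $B(s+\sigma)\le B_0$ puts $\eta_n$ in a ball $\mathcal B$ whose radius depends only on $B_0$, $\chi$ and $s+\sigma$. This fixes $N$.

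Let $\xi_n$ be the part of $\eta_n$ with $j\le N$ and $k\in\mathcal K$. The functions $\alpha_j\chi e_k$ are linearly independent. By (1.3), $\xi_n$ has a bounded density of bounded variation on $E_N$, and it is independent of $\eta_n-\xi_n$.

The tails of the series are uniformly small and all densities are positive at $0$. So $0$ belongs to the support, and Theorem 5.1 applies.

For Theorem 1.1, argue in the same way with $\mathcal H=\mathbb Rh$ and $E_N=\operatorname{span}_{\mathbb R}\{\alpha_jh:j\le N\}$. ∎

## 6. Necessity of the condition on the modes

We prove part (2) of the Main Theorem. In this section $\|\cdot\|$ refers to $H^s$.

Let $d\ne1$ and $k_0\in\mathcal K$. Take $\chi\equiv1$ and $a$ constant. The closed complex span $\mathcal S$ of $\{e_{k_0+j}:j\in d\mathbb Z\}$ is invariant under (2.1) for $\mathcal S$-valued forces. It contains $e_k$ for $k\in\mathcal K$, but not $e_{k_0\pm1}$.

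We make $\mathcal S$ unstable by producing a positive transverse Lyapunov exponent. See [HS] for this mechanism in fluid models.

*Step 1: a resonant pulse.* Fix a real $\varrho_0\in C_c^\infty(0,1)$ with $\frac{p+1}2\int\varrho_0^{p-1}=2\pi$. For $T\in2\pi\mathbb N^+$ put
$$a=\frac1T,\qquad\varrho(t)=T^{-\frac1{p-1}}\varrho_0(t/T),\qquad\Theta(t)=\frac{p+1}2\int_0^t\varrho^{p-1}.$$
Let $\zeta_*$ be the force for which
$$u_*=\varrho(t)e^{-i\Theta(t)-i(k_0^2+1)t}e^{ik_0x}$$
solves (2.1). Choose the basis so that $\zeta_*=b_*\alpha_1e_{k_0}$ with $b_*>0$. Then $S(0,\zeta_*)=S(0,0)=0$, and $D_uS(0,0)=e^{-1}I$.

In the equation linearized at $u_*$, substitute
$$v=e^{-at-i\Theta}\sum_jc_j(t)e^{i(k_0+j)x-i(k_0+j)^2t}.$$
This gives
$$\dot c_j=-i\tfrac{p-1}2\varrho^{p-1}e^{2i(j^2-1)t}\,\bar c_{-j}.$$
Hence $D_uS(0,\zeta_*)=e^{-1}\bigoplus_{j\ge0}M_j$, where $M_j$ acts on the modes $k_0\pm j$.

The block $M_1$ has eigenvalues $e^{\pm\lambda_*}$, with $\lambda_*=2\pi\frac{p-1}{p+1}\ge\pi$. For $j\ne1$, one integration by parts gives $M_j=I+O(1/T)$, uniformly in $j$. Fix $T$ so large that $e^{-1}\|M_j\|\le\frac25$ for all $j\ne1$.

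*Step 2: a positive exponent.* Let $\tilde\eta_n$, $n\in\mathbb Z$, be as in (S2), with smooth densities, $b_{j,k}=2^{-j}$ for $k\in\mathcal K$, and $b_{j,k}=0$ otherwise. Let $\omega_n\in\{0,1\}$ be independent fair coin tosses, and put
$$\eta_n^\epsilon=\omega_n\zeta_*+\epsilon\tilde\eta_n .$$
For $0<\epsilon\le1$ this noise satisfies the hypotheses of part (2), with $b_{1,k_0}=b_*+1$.

The map $S$ extends holomorphically to the complexified spaces near $(0,0)$ and $(0,\zeta_*)$. There its restriction to $\mathcal S$ is $\frac12$-Lipschitz in $u$. So for small complex $\epsilon$, the contraction principle gives a stationary solution $y_n^\epsilon=O(\epsilon)$ in the complexification of $\mathcal S$. It is holomorphic in $\epsilon$, lies in $\mathcal S$ for real $\epsilon$, and depends only on the noise before time $n$.

Put $J_n=D_uS(y_n^\epsilon,\eta_n^\epsilon)$ and $J_{k,l}=J_{l-1}\cdots J_k$. As in Herman's method [Her], the top exponent
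$$\lambda(\epsilon)=\lim_{l\to\infty}2^{-l}\,\mathbb E\log\|J_{0,2^l}\|$$
is a decreasing limit of subharmonic functions, and so is subharmonic.

At $\epsilon=0$ the operators commute, and $\lambda(0)=\lambda_*/2-1>0$. A segment is not thin at its endpoint [Ran, Theorem 3.8.3], that is, $\limsup_{\epsilon\downarrow0}\lambda(\epsilon)=\lambda(0)$. Fix a small $\epsilon>0$ with $\lambda:=\lambda(\epsilon)>0$.

Two facts then hold almost surely.

(a) The vectors $v$ with $\limsup\frac1n\log\|J_{0,n}v\|<\lambda$ lie in a proper closed subspace. This is the multiplicative ergodic theorem for quasi-compact cocycles [LL]. It applies because the $J_n$ are stationary, ergodic, injective and uniformly bounded, each is within distance $\frac12$ of a finite-rank operator, and $\lambda>\log\frac12$.

(b) $\|J_{k,l}\|\le e^{\lambda(l-k)+o(n)}$ uniformly for $0\le k\le l\le n$. To see this, cut the product into blocks of a large fixed length and apply Birkhoff's theorem to the logarithms of their norms.

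*Step 3: contradiction.* Suppose that (1.2) holds. Taking $u_0=0$ shows that $\mu(\mathcal S)=1$. Hence
$$\mathbb E\min(1,\operatorname{dist}(u_k,\mathcal S))\le Ce^{-\gamma k}$$
for all bounded initial data that are independent of the future noise.

Fix a unit vector $v$ and take $u_0=y_0+\delta v$. Write $z_k=u_k-y_k=z_k'+z_k''$, with $z_k'\in\mathcal S$ and $z_k''\perp\mathcal S$.

For $k\le c\log(1/\delta)$ we have $\|z_k\|\le C^k\delta\le\delta^{1/2}$. For larger $k$, Chebyshev's inequality gives $\|z_k''\|\le e^{-\gamma k/2}$ outside an event of probability $Ce^{-\gamma k/2}$. Also,
$$\|z'_{k+1}\|\le\tfrac12\|z_k'\|+C\|z_k''\|$$
as long as $z_k$ is small. So there is $\beta\in(0,1)$ such that, for small $\delta$,

$$\mathbb P\Big(\sup_k\|z_k\|>C\delta^\beta\Big)\le C\delta^\beta.\tag{6.1}$$

Now take $\delta=e^{-\lambda n}$. By the Borel–Cantelli lemma, almost surely $\sup_k\|z_k\|\le C\delta^\beta$ for all large $n$.

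Let $m_n=\max_{k\le n}e^{-\lambda k}\|z_k\|$. Since $z_{k+1}=J_kz_k+O(\|z_k\|^2)$, fact (b) gives
$$e^{-\lambda l}\|z_l-\delta J_{0,l}v\|\le e^{o(n)}\delta^\beta m_n,\qquad l\le n.$$
The factor $e^{o(n)}\delta^\beta$ tends to $0$, so $m_n\le e^{o(n)}\delta$. Taking $l=n$, we find $\delta\|J_{0,n}v\|\le e^{o(n)}\delta^\beta$. That is,
$$\limsup_{n\to\infty}\tfrac1n\log\|J_{0,n}v\|\le(1-\beta)\lambda\qquad\text{almost surely}.$$
This holds simultaneously for a countable dense set of unit vectors, which contradicts (a). ∎

## Appendix. Proof of Lemma 4.5

The proof combines a density increment with the usual iteration for finding boxes in dense sets.

Choose an integer $L$ with $4(3/L)^{1/r}\le\frac12$, and put $\varkappa=1/L$. Call $x\in\mathbb R^M$ *spread* if $|x_i|<\varkappa|x|_\infty$ for fewer than $M/r$ indices $i$. Any $r$ spread vectors have a common index at which $|x_i|\ge\varkappa|x|_\infty$. Below, constants depend only on $r$.

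*Step 1: pairs.* Let $A\subset[0,1]^M$ with $|A|\ge\beta^M$. We show that the pairs $(y,y')\in A^2$ with $y'-y$ spread and $|y'-y|_\infty\ge\beta^C$ have measure at least $\beta^{CM}$.

Among all $L$-adic cubes $\mathsf Q$, of side $L^{-j}$ with $j\ge0$, choose one maximizing $2^{-jM}|A\cap\mathsf Q|/|\mathsf Q|$. Comparison with the unit cube gives $2^{-j}\ge\beta$. So the side $\mathsf l$ of $\mathsf Q$ satisfies
$$\mathsf l\ge\beta^{\log_2L},\qquad|A\cap\mathsf Q|\ge(\beta\mathsf l)^M .$$
By maximality, each of the $L^M$ children of $\mathsf Q$ contains at most the fraction $(2/L)^M$ of $A\cap\mathsf Q$.

Fix $y\in A\cap\mathsf Q$. Consider the points $y'\in\mathsf Q$ with $|y_i'-y_i|<\mathsf l/L$ for at least $M/r$ indices. They lie in at most $2^ML^M(3/L)^{M/r}$ children. So they make up at most the fraction $(4(3/L)^{1/r})^M\le\frac12$ of $A\cap\mathsf Q$.

For every other $y'\in A\cap\mathsf Q$, the vector $y'-y$ is spread and has norm at least $\mathsf l/L$. Such pairs have measure at least $\frac12(\beta\mathsf l)^{2M}$, as required.

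*Step 2: iteration.* Write the points of $A\subset([0,1]^M)^r$ as $(y,w)$ with $y\in[0,1]^M$. The set of $w$ whose slice has measure at least $\frac12\beta^M\ge\beta^{2M}$ has measure at least $\frac12\beta^M$.

Apply Step 1 to these slices and use Fubini's theorem. We find one pair $(y,y')$, with $y'-y$ spread and $|y'-y|_\infty\ge\beta^C$, for which
$$\{w:\ (y,w)\in A,\ (y',w)\in A\}$$
has measure at least $\beta^{CM}$. Repeat the argument for this set, with $\beta^C$ in place of $\beta$. After $r$ steps we obtain the box. ∎
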